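# A short proof of the Aïdékon–Chen criterion for the derivative martingale

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a branching random walk in the boundary case with finite variance, the derivative martingale has a non-trivial limit if and only if $\mathbb E[Y\log_+^2Y+Z\log_+Z]<\infty$. We give a short, self-contained proof of both implications, and of the convergence of the martingale. The method is to integrate the equation for the Laplace transform over the real line. It uses no spine, no change of measure, no conditioned random walk and no renewal theory.

## 1. Introduction

A branching random walk starts with one particle at $0$. The children of each particle are displaced from it according to an independent copy of a point process $(V_i)$ with $N\in\{0,1,\dots,\infty\}$ points. Write $V(u)$ for the position of a particle $u$, $|u|$ for its generation, and $(\mathcal F_n)$ for the natural filtration. We assume that $\mathbb EN>1$ and

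$$
\mathbb E\sum_i e^{-V_i}=1,\qquad \mathbb E\sum_i V_ie^{-V_i}=0,\qquad \sigma^2:=\mathbb E\sum_i V_i^2e^{-V_i}\in(0,\infty).\tag{1}
$$

Let $x_+=\max(x,0)$ and $\log_+x=\log\max(x,1)$. Put

$$
W_n=\sum_{|u|=n}e^{-V(u)},\quad D_n=\sum_{|u|=n}V(u)e^{-V(u)},\quad Y=\sum_ie^{-V_i},\quad Z=\sum_i(V_i)_+e^{-V_i}.
$$

**Theorem.** *The derivative martingale $D_n$ converges almost surely to a finite limit $D\ge0$, and $\mathbb P(D>0)>0$ if and only if*

$$
\mathbb E\big[Y(\log_+Y)^2+Z\log_+Z\big]<\infty.\tag{2}
$$

### Previous results

Biggins and Kyprianou [4] proved the convergence. They also gave a necessary condition and a sufficient condition for non-triviality, with a small gap between the two. Aïdékon [1, Proposition A.3] proved that (2) is sufficient, and Chen [8] proved that it is necessary. The analogue for branching Brownian motion is due to Yang and Ren [15].

Chen's proof has four stages:

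1. Truncate $D_n$ using the renewal function of a ladder height process.
2. Apply the mean convergence criterion of [4], which rests on a spinal change of measure.
3. Prove an almost sure integral test for the random walk conditioned to stay positive, using Tanaka's construction and a second moment estimate.
4. Apply this test separately to three ways in which (2) can fail.

The later proofs that I know follow the same plan. Mallein and Shi [14] treat branching Lévy processes and give a different proof of the integral test. Hong and Liang [11] treat random environments. The papers [2, 6, 7] simplify or sharpen neighbouring results; they quote the criterion and work with the renewal function of the killed walk.

### What is new

The theorem is known, and the contribution is the proof. It dispenses with all four stages. Its only inputs are the martingale convergence theorem and elementary integration, and it makes no assumption beyond those of [8]. In particular, lattice displacements and $N=\infty$ are allowed.

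The function $h(x)=e^x\,\mathbb E[1-\exp(-e^{-x}D)]$ solves an equation $\Delta h=Gh$. Here $\Delta$ is an analogue of $\frac{\sigma^2}2\frac{d^2}{dx^2}$, and $G$ is a non-negative, order-preserving nonlinearity. Integrating this equation relates $\int Gh$ to the slope of $h$ at $+\infty$ (Lemma 1). The new observation is that this relation gives both implications.

- If $h\not\equiv0$, then $h$ grows linearly and $\int Gh<\infty$. This yields (2).
- The function $h$ is a decreasing limit of supersolutions $h_n$ of slope one, and each satisfies $\int Gh_n\ge\sigma^2/2$. Under (2), dominated convergence gives $\int Gh\ge\sigma^2/2$, so $h\not\equiv0$.

Several ingredients are borrowed, and are proved again below. The equation $\Delta h=Gh$ goes back to Durrett and Liggett [10], who studied it by renewal theory. Monotone iteration is classical, as is the link between product martingales and $D$ [5, 12]. The function $f$ in Lemma 3 is a variant of a superharmonic function given by Denisov and Wachtel [9, Appendix A]. The fact that $W_n\to0$ is part of Biggins' theorem [3, 13].

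## 2. Two operators

Define a real random variable $X$ by $\mathbb Eg(X)=\mathbb E\sum_ig(V_i)e^{-V_i}$ for measurable $g\ge0$. By (1),

$$
\mathbb EX=0,\qquad \mathbb EX^2=\sigma^2,\qquad \mathbb EY=1,\qquad \mathbb EZ=\mathbb EX_+<\infty.
$$

Write $\Delta h(x)=\mathbb Eh(x+X)-h(x)$. Integrals without limits are over $\mathbb R$, and $h(x)\sim x$ refers to $x\to+\infty$.

Let $\mathcal H$ be the set of Borel functions $h$ on $\mathbb R$ such that, for some constant $C=C(h)\ge1$,

$$
0\le h(x)\le\min\{e^x,\;C(1+x_+)\}\qquad\text{for all }x.
$$

Fix $h\in\mathcal H$ and $x\in\mathbb R$. Given $(V_i)$, let $B$ be a sum of independent Bernoulli variables with parameters $p_i=e^{-x-V_i}h(x+V_i)\in[0,1]$. Its conditional mean is $e^{-x}A$, where

$$
A=A_h(x)=\sum_ih(x+V_i)e^{-V_i}.
$$

Define

$$
Th(x)=e^x\,\mathbb P(B\ge1)=e^x\,\mathbb E\Big[1-\prod_i(1-p_i)\Big],\qquad Gh(x)=e^x\,\mathbb E(B-1)_+.
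$$

Thus $T$ is the usual smoothing transform in logarithmic coordinates. Since $\mathbf 1_{\{B\ge1\}}+(B-1)_+=B$,

$$
Th(x)+Gh(x)=\mathbb Eh(x+X),\qquad\text{that is,}\qquad Gh=\Delta h+(h-Th).\tag{3}
$$

In particular, $T$ maps $\mathcal H$ into $\mathcal H$. We need three further properties.

**Monotonicity.** If $h\le g$ in $\mathcal H$, coupling the Bernoulli variables shows that $Tg-Th\ge0$ and $Gg-Gh\ge0$. By (3), these two differences add up to $\mathbb E(g-h)(x+X)$. So if $h_n\downarrow h$ in $\mathcal H$, then $Th_n\downarrow Th$ and $Gh_n\downarrow Gh$ pointwise. In particular, if $Tg\le g$, then $T^ng$ decreases to a fixed point of $T$ in $\mathcal H$.

**Bounds.** Condition on $(V_i)$. Jensen's inequality, together with $(B-1)_+\le\min\{B,B(B-1)\}$ and $\sum_{i\ne j}p_ip_j\le(\sum_ip_i)^2$, gives

$$
\mathbb E(A-e^x)_+\le Gh(x)\le\mathbb E\min\{A,\;e^{-x}A^2\}.\tag{4}
$$

The definition of $\mathcal H$ gives

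$$
A\le2C(xY+Z)\qquad\text{for }x\ge1.\tag{5}
$$

**Iteration.** For $g\in\mathcal H$, let

$$
M_n^g(x)=\prod_{|u|=n}\Big(1-e^{-x-V(u)}g(x+V(u))\Big)\in[0,1].
$$

By the branching property,

$$
\mathbb E[M^g_{n+1}(x)\mid\mathcal F_n]=M_n^{Tg}(x),\qquad\text{and hence}\qquad T^ng(x)=e^x\,\mathbb E[1-M_n^g(x)].\tag{6}
$$

## 3. Integrating the equation

**Lemma 1.** *Let $h\in\mathcal H$.*

*(a) If $Th\le h$ and $h(x)\sim x$, then $\displaystyle\int Gh\ge\frac{\sigma^2}2$.*

*(b) If $Th=h$ and $h$ is non-decreasing, then $\displaystyle\int Gh\le\frac{\sigma^2}2\liminf_{x\to\infty}\frac{h(x)}x$.*

*Proof.* For $L\ge1$, let $\chi_L(x)=\min\{1,(1-x/L)_+\}$. These cut-offs increase to $1$ as $L\to\infty$. The primitive $H(y)=\int_{-\infty}^yh$ is finite and is $O(1+y^2)$. Put

$$
F_L(t)=\int\chi_L(x)h(x+t)\,dx=\frac1L\int_t^{t+L}H,\qquad\text{so that}\qquad F_L'(t)=\frac1L\int_t^{t+L}h.
$$

Since $F_L'$ is locally Lipschitz, Taylor's formula gives

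$$
R_L(t):=F_L(t)-F_L(0)-tF_L'(0)=t^2\int_0^1(1-s)\,\frac{h(L+st)-h(st)}L\,ds.\tag{7}
$$

By Fubini's theorem and $\mathbb EX=0$,

$$
\int\chi_L\,\Delta h=\mathbb EF_L(X)-F_L(0)=\mathbb ER_L(X).\tag{8}
$$

We claim that $|R_L(t)|\le3Ct^2$ for all $t$ and all $L\ge1$. If $|t|\le L$, the fraction in (7) is at most $3C$ in absolute value. If $|t|>L$, then $0\le F_L'\le3C|t|$ on $[-|t|,|t|]$, and $R_L(t)=\int_0^t(F_L'(r)-F_L'(0))\,dr$. This proves the claim. So $R_L(X)$ is dominated by the integrable variable $3CX^2$.

(a) By (7), $R_L(t)\to t^2/2$ for each $t$. By (3), (8) and dominated convergence,

$$
\int Gh\ge\int\chi_L\,Gh\ge\int\chi_L\,\Delta h\longrightarrow\frac{\sigma^2}2.
$$

(b) Let $\gamma$ be the lower limit. Choose $x_j\to\infty$ with $h(x_j)/x_j\to\gamma$, and put $L_j=x_j-\sqrt{x_j}$. For fixed $t$ and large $j$, (7) and the monotonicity of $h$ give $R_{L_j}(t)\le t^2h(x_j)/(2L_j)$, which tends to $\gamma t^2/2$. By (3), $Gh=\Delta h$. So monotone convergence, (8) and the reverse Fatou lemma give

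$$
\int Gh=\lim_j\mathbb ER_{L_j}(X)\le\frac{\gamma\sigma^2}2.\qquad\square
$$

For a random variable $\xi$ with values in $[0,\infty]$, write

$$
\Lambda_\xi(x)=e^x\,\mathbb E\big[1-\exp(-e^{-x}\xi)\big].
$$

This function is non-decreasing, because $(1-e^{-\lambda\xi})/\lambda$ is non-increasing in $\lambda>0$.

**Corollary 2.** *Suppose that $h=\Lambda_\xi$ is a fixed point of $T$ in $\mathcal H$ and that $\mathbb P(\xi>0)>0$. Then $\int Gh<\infty$, and there is $c>0$ such that $h(x)\ge cx_+$ for all $x$.*

*Proof.* We have $h>0$ everywhere and $\mathbb P(N\ge2)>0$. Hence $\mathbb P(B\ge2)>0$, so $Gh>0$ everywhere. By Lemma 1(b),

$$
0<\int Gh\le\frac{\sigma^2}2\liminf_{x\to\infty}\frac{h(x)}x<\infty.
$$

Since also $h\ge h(0)>0$ on $[0,\infty)$, both assertions follow. $\square$

## 4. A supersolution

Let $k(x)=\mathbb E(x+X)_+-x_+$. By Jensen's inequality, $k\ge0$ on $\mathbb R$. Since $X$ is centred and $0<\sigma^2<\infty$,

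$$
k(x)=\mathbb E(-X-x)_+\quad\text{for }x\ge0,\qquad \int_0^\infty k=\tfrac12\,\mathbb E[X^2;\,X<0]\in(0,\infty).\tag{9}
$$

In particular, $k$ is non-increasing on $[0,\infty)$.

**Lemma 3.** *There is $h_0\in\mathcal H$ such that $Th_0\le h_0$ and $T^nh_0(x)\sim x$ for every $n\ge0$.*

*Proof.* Let $I=\frac13\int_0^\infty k$. Choose $a>0$ with $\int_0^ak=2I$, so that $\int_a^\infty k=I$. Define

$$
f(x)=2x_+-\frac1I\int_a^\infty(x-y)_+\,k(y)\,dy.
$$

Then $x_+\le f(x)\le2x_+$, and $f(x)\sim x$ by dominated convergence. For $x\ge2a$, keeping only $y\in[x-a,x]$ in the integral below gives

$$
\Delta f(x)=2k(x)-\frac1I\int_a^\infty k(x-y)k(y)\,dy\le2k(x)-\frac{k(x)}I\int_0^ak=0.
$$

Put $h_0(x)=\min\{e^x,\;e^{2a}+f(x)\}$. Then $h_0\in\mathcal H$ and $h_0(x)\sim x$. We always have $Th_0(x)\le e^x$, and $e^x=h_0(x)$ for $x\le2a$. For $x\ge2a$, (3) also gives

$$
Th_0(x)\le e^{2a}+\mathbb Ef(x+X)\le e^{2a}+f(x).
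$$

Hence $Th_0\le h_0$.

Finally, let $h\in\mathcal H$ with $h(x)\sim x$. By dominated convergence, $\mathbb Eh(x+X)/x\to1$. By (4), (5) and dominated convergence,

$$
\frac{Gh(x)}x\le\mathbb E\big[2C(Y+Z)\min\{1,\;2Ce^{-x}(xY+Z)\}\big]\longrightarrow0.
$$

So $Th(x)\sim x$ by (3), and induction completes the proof. $\square$

## 5. Proof of the theorem

Let $h_n=T^nh_0$, with $h_0$ from Lemma 3. These functions decrease to a fixed point $h\in\mathcal H$ of $T$.

### Step 1. The martingale converges, and $h=\Lambda_D$

Let $W$ be the limit of the non-negative martingale $W_n$. Take $g=\Lambda_1$, which satisfies $g(x)\le\min\{e^x,1\}$. Then $M_n^g(x)=\exp(-e^{-x}W_n)$, so $T^ng=\Lambda_{W_n}$ by (6). Jensen's inequality gives $Tg\le g$. Thus $\Lambda_W=\lim_nT^ng$ is a bounded fixed point of $T$, and Corollary 2 forces $W=0$ almost surely. Consequently,

$$
\inf_{|u|=n}V(u)\ge-\log W_n\longrightarrow\infty\qquad\text{a.s.}
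$$

In particular, all terms of $D_n$ are positive for large $n$. For fixed $x$, we have $-\log(1-e^{-x-y}h_0(x+y))\sim e^{-x}ye^{-y}$ as $y\to\infty$. Therefore, almost surely,

$$
-\log M_n^{h_0}(x)=(1+o(1))\,e^{-x}D_n,\tag{10}
$$

where both sides vanish after extinction.

By (6) and $Th_0\le h_0$, the sequence $M_n^{h_0}(x)$ is a bounded submartingale, so it converges almost surely. By (10), $D_n$ converges almost surely to some $D\in[0,\infty]$, and $M_n^{h_0}(x)\to\exp(-e^{-x}D)$. Bounded convergence in (6) gives $h=\Lambda_D$. Finally, $\mathbb P(D=\infty)\le e^{-x}h(x)\to0$ as $x\to\infty$, so $D$ is finite.

### Step 2. Condition (2) is sufficient

Assume (2). We first check that $\int Gh_0<\infty$. By (3) and $\mathbb EX^2<\infty$,

$$
\int_{-\infty}^1Gh_0\le\mathbb E\int_{-\infty}^{1+X}h_0<\infty.
$$

For $x\ge1$, (5) gives $A_{h_0}(x)\le4C\max\{xY,Z\}$. So, by (4),

$$
Gh_0(x)\le16C^2\,\mathbb E\big[\min\{xY,\;x^2Y^2e^{-x}\}+\min\{Z,\;Z^2e^{-x}\}\big].
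$$

Splitting the integrals at $\log_+Y$ and at $\log_+Z$ respectively, we get

$$
\int_0^\infty\min\{xY,\;x^2Y^2e^{-x}\}\,dx\le2Y(1+\log_+Y)^2,
$$

$$
\int_0^\infty\min\{Z,\;Z^2e^{-x}\}\,dx\le Z(1+\log_+Z).
$$

Both bounds have finite mean by (2). Hence $\int Gh_0<\infty$.

Each $h_n$ satisfies $Th_n\le h_n$ and $h_n(x)\sim x$. Since $Gh_n\downarrow Gh$, dominated convergence and Lemma 1(a) give

$$
\int Gh=\lim_n\int Gh_n\ge\frac{\sigma^2}2>0.\tag{11}
$$

So $h=\Lambda_D$ is not identically zero, which means that $\mathbb P(D>0)>0$.

### Step 3. Condition (2) is necessary

Assume that $\mathbb P(D>0)>0$. By Corollary 2, $\int Gh<\infty$ and $h(x)\ge cx_+$ for some $c>0$. For $x\ge0$ and $v\in\mathbb R$,

$$
\frac x2+v_+\le(x+v)_++\Big(-v-\frac x2\Big)_+.
$$

Indeed, this is clear if $v\ge0$, and the right side is always at least $(x+v)+(-v-x/2)=x/2$. Put $v=V_i$, multiply by $ce^{-V_i}$ and sum over $i$:

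$$
\frac c2xY+cZ\le A_h(x)+c\sum_i\Big(-V_i-\frac x2\Big)_+e^{-V_i}.
$$

By (9), the last sum has mean $k(x/2)$. The lower bound in (4) therefore gives

$$
\mathbb E\Big(\frac c2xY+cZ-e^x\Big)_+\le Gh(x)+c\,k(x/2).
$$

The right side is integrable on $[0,\infty)$. Hence

$$
J=\int_0^\infty\Big(\frac c2xY+cZ-e^x\Big)_+dx
$$

has finite mean. Restricting this integral to $[0,\log_+Y]$ and to $[0,\log_+Z]$ gives, respectively,

$$
J\ge\frac c4\,Y(\log_+Y)^2-Y\qquad\text{and}\qquad J\ge c\,Z\log_+Z-Z.
$$

Since $Y$ and $Z$ are integrable, (2) follows. This proves the theorem. $\blacksquare$

## 6. Two by-products

Assume (2). The proof gives two further known facts with almost no extra work.

**The Laplace transform near zero.** Lemma 1(b) and (11) give $\liminf_{x\to\infty}h(x)/x\ge1$. Since $h\le h_0$, it follows that $h(x)\sim x$. In other words,

$$
1-\mathbb Ee^{-\lambda D}\sim\lambda\log(1/\lambda)\qquad\text{as }\lambda\downarrow0.
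$$

This is the Laplace transform form of a theorem of Buraczewski, Iksanov and Mallein [7, Theorem 2.1].

**Positivity on survival.** Let $r=\mathbb P(D=0)<1$ and $\varphi(x)=\mathbb E\exp(-e^{-x}D)$. The equation $Th=h$ reads $\varphi(x)=\mathbb E\prod_i\varphi(x+V_i)$. Letting $x\to-\infty$ gives $r=\mathbb E[r^N]$, with $r^\infty=0$. The only root of this equation in $[0,1)$ is the extinction probability. Since $D=0$ on extinction, $D>0$ almost surely on survival.
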